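# The exact competitive ratio of online inventory management for every storage size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer serves online demand at online prices with the help of a finite store. The optimal competitive ratio was known when the online and offline stores have the same size. We determine it for every size ratio $s>0$. It is the root $c$ of $\mathbb E[c^{-N(s)}]=1/\theta$, where $\theta$ is the price ratio and $N(s)$ is the number of independent uniform $[0,1]$ variables whose sum first exceeds $s$. We also determine the optimal additive constant. The upper bound allows convex costs, rate limits and conversion losses. The lower bound holds for randomized algorithms and linear prices.

## 1. The problem and previous results

In the problem OLIM of Yang et al. [1], slot $t$ reveals a price $p_t\in[p_{\min},p_{\max}]$ and a demand $d_t\ge0$. The player buys $x_t\ge0$ and pays $p_tx_t$. The stock $b_t=b_{t-1}+x_t-d_t$ starts at $0$ and must stay between $0$ and the capacity. Rate limits may require $-\rho_-\le b_t-b_{t-1}\le\rho_+$. The horizon is unknown.

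Let the offline capacity be $B$ and the online capacity be $sB$, and put $\theta=p_{\max}/p_{\min}>1$. An algorithm is $c$-competitive if $\mathrm{ALG}\le c\,\mathrm{OPT}+\text{constant}$ on all inputs.

The best previous results are as follows.

* **Equal capacities.** The main theorem of [1] gives $\mathrm{ALG}\le\alpha\,\mathrm{OPT}+Bp_{\max}$ for $s=1$, where
$$\alpha=\Big(1+W\big(-\tfrac{\theta-1}{e\theta}\big)\Big)^{-1}$$
is optimal and $W$ is the Lambert function. Englert, Röglin, Spönemann and Vöcking [2] had obtained this optimal ratio earlier under the name *economical caching*, also allowing buying limits.
* **Unequal capacities.** For integer $s$, the ratio $\theta^{1/(s+1)}$ is achievable [2]. In particular, $s\approx\log\theta$ gives a constant ratio. I know of no previous tight bound for any $s\ne1$.
* **Losses.** For $s=1$ with conversion losses, Chau, Zhang and Chen [5] obtain $\sqrt\theta$.

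Later work adds predictions [6], or switching costs and flexible demand [7], at equal capacities. Convex costs and the maximization version are posed as future work in [1].

## 2. New results

### The general model

Fix reals $L<U$. Slot $t$ reveals a continuous convex function $f_t:[-a_t,\rho_t]\to\mathbb R$, with $a_t,\rho_t\in[0,\infty)$, whose right derivative satisfies
$$f_t'\le U\ \text{ on }(-a_t,0),\qquad f_t'\ge L\ \text{ on }(0,\rho_t).\tag{A}$$
The player chooses the change of stock $z_t=b_t-b_{t-1}\in[-a_t,\rho_t]$ and pays $f_t(z_t)$.

The *buying problem* is the case $L>0$ and $f_t\ge0$. Here we put $\theta=U/L$. It contains two main examples.

1. **OLIM.** Take $f_t(z)=p_t(d_t+z)$ on $[-\min(d_t,\rho_-),\rho_+]$, with $L=p_{\min}$ and $U=p_{\max}$. Having no rate limits is the same as $\rho_\pm=\max(1,s)B$.
2. **Convex tariffs with losses.** Let $C_t$ be convex, with $C_t(0)=0$ and slopes in $[p_{\min},p_{\max}]$. Let $\eta_+,\eta_-\in(0,1]$ be the charging and discharging efficiencies. On $[-\min(d_t/\eta_-,\rho_-),\rho_+]$ take $f_t(z)=C_t\big(d_t+\max\{z/\eta_+,\eta_-z\}\big)$. Then $L=p_{\min}/\eta_+$ and $U=\eta_-p_{\max}$, and we assume $L<U$.

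### The main theorem

Let $S_n$ be the sum of the first $n$ terms of an independent uniform $[0,1]$ sequence, and let $N(y)=\min\{n\ge0:S_n>y\}$.

**Theorem 1.** Let $s>0$, and let $c^*>1$ be the unique solution of
$$\mathbb E\big[c^{-N(s)}\big]=\frac1\theta .$$
Explicitly, this equation is
$$\Big(1-\frac1c\Big)\sum_{j=0}^{\lfloor s\rfloor}\frac{(-1)^j}{j!}\Big(\frac{s-j}{c}\Big)^je^{(s-j)/c}=1-\frac1\theta .\tag{1}$$
The optimal competitive ratio of the buying problem is $c^*$.

More precisely, for $c>1$ let $\phi_c(y)=U\,\mathbb E[c^{-N(y)}]$ and $\sigma_c=\inf\{y\ge0:\phi_c(y)\le L\}$. Then
$$\inf_{\text{algorithms}}\ \sup_{\text{inputs}}\ \big(\mathbb E\,\mathrm{ALG}-c\,\mathrm{OPT}\big)=
\begin{cases}+\infty,&c<c^*,\\[2pt] B\displaystyle\int_0^{\sigma_c}\phi_c,&c\ge c^*.\end{cases}$$
The value is the same for deterministic and randomized algorithms. For piecewise linear costs, including OLIM, a deterministic algorithm attains it. The lower bounds already hold in each of the two examples, with linear prices and any fixed positive rate limits.

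**Corollary 2.**

(a) For $s=1$ we have $c^*=\alpha$, and the optimal additive constant is $\alpha BL$.

(b) With $m=\lfloor s\rfloor+1$,
$$(m-s)(\theta/m!)^{1/m}<c^*<\theta^{1/m}.$$
As $\theta\to\infty$, $c^*$ is asymptotic to the left side.

(c) With $H(x)=(e^x-1)/x$,
$$H\Big(\frac{\ln\theta}{s+1}\Big)\le c^*\le H\Big(\frac{\ln\theta}{s}\Big).$$
In particular, $c^*=1+\frac{\ln\theta}{2s}+O(s^{-2})$ for fixed $\theta$ as $s\to\infty$.

Part (a) contains the main theorem of [1]. The ratio $\alpha$ itself cannot be improved. We extend it to the general model and lower the additive constant from $Bp_{\max}$ to the optimal $\alpha Bp_{\min}$, a factor of more than $\sqrt\theta$.

By (b), the bound $\theta^{1/(s+1)}$ of [2] is strictly improved for every $\theta$ and every integer $s\ge2$. As $\theta\to\infty$, the gain tends to the factor $((s+1)!)^{1/(s+1)}>(s+1)/e$. By (c), ratio $1+\varepsilon$ needs asymptotically half the storage that this bound requires. For $\theta=100$, the rounded values are:

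| $s$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Previous upper bound | 7.40 | 4.64 | 3.16 | 2.51 |
| Exact ratio $c^*$ | 7.40 | 3.13 | 2.16 | 1.78 |

### Selling and regret

In the *selling problem*, a supply $w_t\ge0$ arrives in each slot. The player sells $x_t\ge0$ and stores the rest, subject to capacity and positive rate limits. The revenue $\Gamma_t(x_t)$ is concave, with $\Gamma_t(0)=0$ and slopes in $[p_{\min},p_{\max}]$.

**Theorem 3.** Let $s>0$ and $\theta=p_{\max}/p_{\min}$.

(a) For $\beta>1$, an online seller can guarantee revenue $\mathrm{OPT}/\beta-O(1)$ if and only if $\mathbb E[\beta^{N(s)}]\ge\theta$.

(b) For $r>0$, an online algorithm for OLIM can guarantee $\mathrm{ALG}\le\mathrm{OPT}+r\sum_td_t+O(1)$ if and only if $r\ge(p_{\max}-p_{\min})/\mathbb EN(s)$.

For $s=1$, part (a) gives $1+W((\theta-1)/e)$, the one-way trading ratio of [3]. An $O(\log\theta)$ ratio for selling with storage, for $s=1$ and with no additive constant, appears in [8].

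Finally, Section 7 shows that the rate-limited algorithm of [1] does not achieve the ratio claimed there.

**Origin of the ideas.** Stock-dependent thresholds and falling-price adversaries come from online search [3,4]. Tracking the offline marginal cost of stock is used in [2]. Our "lanes" are related to the virtual stores of [1] and to single-unit decomposition [9]. Delay equations for thresholds arise in a different problem in [10]. The new ingredients are equation (3) for this problem, lanes that keep their surplus from one demand to the next, the potential (4), and the matching adversary.

## 3. The threshold function

From now on $B=1$. This is achieved by replacing $f_t(z)$ with $f_t(Bz)/B$.

For $c>0$ put
$$F_n(y)=\Pr[S_n\le y]=\Pr[N(y)>n],\qquad M_c(y)=\sum_{n\ge0}c^{-n}F_n(y).$$
Then $M_c=0$ on $(-\infty,0)$. For $y\ge0$ we have $F_n(y)\le y^n/n!$, so the series converges locally uniformly. Each $F_n$ is continuous on $[0,\infty)$ and strictly increasing on $[0,n]$. Hence $M_c$ is continuous and strictly increasing on $[0,\infty)$.

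Summing a geometric series gives
$$\mathbb E[c^{-N(y)}]=1-(1-1/c)M_c(y),\qquad \mathbb EN(y)=M_1(y).\tag{2}$$
The Irwin–Hall formula states that $F_n(y)=\frac1{n!}\sum_{0\le j\le y}(-1)^j\binom nj(y-j)^n$. Summing over $n$ shows that $M_c(s)$ is the sum in (1).

Now fix $g(p)=cp+r$, with $c>0$ and $r\ge0$, such that $g(p)>p$ on $[L,U]$. Define
$$\phi(y)=U-\frac{g(U)-U}{c}\,M_c(y),\qquad \Phi(y)=\int_0^y\phi,\qquad \sigma=\inf\{y\ge0:\phi(y)\le L\}.$$
Thus $\phi=U$ on $(-\infty,0)$. On $[0,\infty)$ it is continuous, strictly decreasing and less than $U$. In particular, $\sigma\le s$ if and only if $\phi(s)\le L$.

Since $F_{n+1}(y)=\int_{y-1}^yF_n$, we have $\int_{y-1}^yM_c=c(M_c(y)-1)$ for $y\ge0$. Therefore
$$\Phi(y)-\Phi(y-1)=g(\phi(y))\qquad(y\ge0).\tag{3}$$

Put $D=\sum_ta_t$ and
$$R=\mathrm{ALG}-c\,\mathrm{OPT}-rD.$$
The next two sections bound $R$ from above and from below.

## 4. The upper bound

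**Proposition 4.** Suppose that $\sigma\le s$ and that $(c-1)f_t\ge0$ for all $t$. For piecewise linear costs, a deterministic online algorithm guarantees
$$R\le\max_{[0,\sigma]}\Phi+c\max(-L,0).$$
For general convex costs, this bound can be guaranteed up to any additive $\varepsilon>0$.

The second statement follows from the first. Run the algorithm on piecewise linear interpolants $\hat f_t$ that have $-a_t,0,\rho_t$ among their nodes and satisfy $f_t\le\hat f_t\le f_t+\varepsilon2^{-t}/c$. Interpolation preserves convexity, (A) and the sign condition. The true online cost is at most the interpolated cost, and $c\,\mathrm{OPT}$ grows by at most $\varepsilon$.

So assume that the costs are piecewise linear. We ignore the values of step functions at their finitely many breakpoints.

### 4.1 The algorithm

For $v\in[L,U]$ define the target stock
$$G(v)=\min\{y\ge0:\phi(y)\le v\}\in[0,\sigma].$$

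The state consists of *lanes* $u\in(0,1)$. Each lane has a *tag* $q(u)\in[L,U]$ and a *level* $y(u)\in[0,\sigma]$. Both $q$ and $y$ are step functions, and the lanes are ordered so that $q$ is nondecreasing. The physical stock is $\int_0^1y$. Initially $q\equiv U$ and $y\equiv0$.

On receiving $f:[-a,\rho]\to\mathbb R$, the algorithm performs three steps.

**Step 1: merge.** Regard $q$ on $(0,1)$ and $f'$ on $(-a,\rho)$ as sorted lists of values with lengths. Merge them into one sorted list of length $a+1+\rho$, preserving the order within each list. Cut it into a *low* part of length $a$, a *middle* part of length $1$, and a *high* part of length $\rho$.

Let $\delta\le a$ and $\gamma\le\rho$ be the lengths of old tags in the low and high parts. The three parts are then:

| Part | Values of $q$ on | Values of $f'$ on |
|---|---|---|
| low | $(0,\delta)$ | $(-a,-\delta)$ |
| middle | $(\delta,1-\gamma)$ | $(-\delta,\gamma)$ |
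| high | $(1-\gamma,1)$ | $(\gamma,\rho)$ |

**Step 2: update the active lanes.** There are two kinds.

* For a *discharge lane* $u\in(0,\delta)$, put $v(u)=f'(-u)$ and $w(u)=y(u)-1$.
* For a *charge lane* $u\in(1-\gamma,1)$, put $v(u)=f'(1-u)$ and $w(u)=y(u)$.

An active lane gets the new tag $v(u)$. Its new level $\tilde y(u)$ is the point of $[w(u),w(u)+1]$ nearest to $G(v(u))$. All other lanes are unchanged.

**Step 3: act.** Play $z=\int_0^1(\tilde y-y)$. Then sort the lanes by their new tags, carrying their levels along.

**Feasibility.** We first check that the new tags lie in $[L,U]$. The new tag of a discharge lane is at most $U$ by (A). It lies in the middle part, while the low part contains an old tag, so it is at least $L$. Symmetrically, the new tag of a charge lane is at least $L$ by (A), and is at most an old tag in the high part.

The interval $[w,w+1]$ contains $y$. So $\tilde y$ lies between $y$ and $G(v)$, and hence in $[0,\sigma]$. The physical stock therefore stays in $[0,s]$. Finally, $-\delta\le z\le\gamma$, so $z\in[-a,\rho]$.

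A cost with $k$ linear pieces creates at most $k+1$ new breakpoints. For OLIM, slot $t$ thus takes $O(t)$ arithmetic operations and at most one evaluation of $G$.

### 4.2 The offline cost

Let $q_t$ be the sorted tags after slot $t$. They form exactly the middle part of that slot's merge. Put
$$Q_t(b)=\int_0^bq_t,\qquad P_t=f_t(-\delta_t)+Q_{t-1}(\delta_t).$$

**Lemma 5.** $\sum_tP_t\le\mathrm{OPT}+\max(-L,0)$.

*Proof.* Suppose that the offline stock moves from $b$ to $b+z$ in slot $t$, with both values in $[0,1]$. Then
$$Q_{t-1}(b)+f_t(z)=f_t(-a_t)+\Big[\int_0^bq_{t-1}+\int_{-a_t}^zf_t'\Big].$$
The bracket integrates the merged list over a subset of length $a_t+b+z$. The list is sorted, so the bracket is at least the integral over the initial segment of that length. This segment is the low part followed by length $b+z$ of the middle part. Hence
$$\begin{aligned}Q_{t-1}(b)+f_t(z)&\ge f_t(-a_t)+\int_{-a_t}^{-\delta_t}f_t'+Q_{t-1}(\delta_t)+Q_t(b+z)\\&=P_t+Q_t(b+z).\end{aligned}$$
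Sum this along an optimal trajectory. The lemma follows because $Q_0(0)=0$ and $Q_T(b_T)\ge\min(L,0)$. ∎

### 4.3 The online cost

Give a lane with level $y$ and tag $q$ the potential
$$V(y,q)=\min\{\Phi(y),\ \Phi(y-1)+g(q)\}.\tag{4}$$

**Lemma 6.** Let $w\ge-1$ and $v\in[L,U]$, and let $\tilde y$ be the point of $[w,w+1]$ nearest to $G(v)$. Then
$$\Phi(w)+v(\tilde y-w)\le V(\tilde y,v).$$

*Proof.* If $\tilde y>w$, then $\tilde y\le G(v)$, so $\phi\ge v$ on $(w,\tilde y)$. This includes negative arguments, where $\phi=U$. Hence the left side is always at most $\Phi(\tilde y)$.

It remains to bound the left side by $\Phi(\tilde y-1)+g(v)$.

* If $\tilde y\ge G(v)$, then $\tilde y\ge0$ and $\phi(\tilde y)\le v$. By (3), $\Phi(\tilde y)\le\Phi(\tilde y-1)+g(v)$, which suffices.
* If $\tilde y<G(v)$, then $\tilde y=w+1$. The left side equals $\Phi(\tilde y-1)+v$, and $v\le g(v)$. ∎

*Proof of Proposition 4.* Consider slot $t$ and drop its index. On active lanes put $x=\tilde y-w\in[0,1]$. Then $z=-\delta+\int x$, where the integral is over the active lanes.

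The maps $u\mapsto-u$ and $u\mapsto1-u$ identify the active lanes with $(-\delta,\gamma)$. They preserve length and carry $v$ to the nondecreasing function $f'$. Among weights $0\le x\le1$ of total mass $z+\delta$, the integral $\int xf'$ is smallest for the indicator of $(-\delta,z)$. Therefore
$$f(z)=f(-\delta)+\int_{-\delta}^zf'\le f(-\delta)+\int xv.\tag{5}$$

By (4), $\Phi(w)\ge V(y,q)$ on charge lanes, and $\Phi(w)\ge V(y,q)-g(q)$ on discharge lanes. Lemma 6 now gives
$$xv\le V(\tilde y,v)-V(y,q)+\begin{cases}g(q)&\text{on discharge lanes},\\0&\text{on charge lanes}.\end{cases}$$

Let $\mathcal V_t=\int_0^1V(y(u),q(u))\,du$ after slot $t$. Sorting the lanes does not change it. Substituting into (5),
$$\begin{aligned}f_t(z_t)&\le f_t(-\delta_t)+c\,Q_{t-1}(\delta_t)+r\delta_t+\mathcal V_t-\mathcal V_{t-1}\\&\le cP_t+ra_t+\mathcal V_t-\mathcal V_{t-1}.\end{aligned}$$
The second line uses $(c-1)f_t\ge0$, $r\ge0$ and $\delta_t\le a_t$.

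We have $\mathcal V_0=\min\{0,g(U)-U\}=0$ and $\mathcal V_T\le\max_{[0,\sigma]}\Phi$. Summing over $t$ and applying Lemma 5 completes the proof. ∎

## 5. The lower bound

For a fixed integer $k\ge1$, the adversary uses two kinds of slot.

* An *offer at price* $v\in[L,U]$ is $f(z)=vz$ on $[0,\rho]$, where $\rho\ge1/k$.
* A *demand slot* has $a=1/k$ and $f(-1/k)=0$, and satisfies $f(z)\ge U(z+1/k)$ on its domain.

In OLIM, choose $k$ with $1/k\le\min(\rho_+,\rho_-)$. These slots are then $(p,d)=(v,0)$ and $(p_{\max},1/k)$. With losses, they are $(\eta_+v,0)$ and $(p_{\max},\eta_-/k)$.

**Proposition 7.** On inputs made of these slots, every online algorithm, possibly randomized, satisfies the following.

(i) If $\sigma>s$, then $\sup\mathbb ER=\infty$.

(ii) If $\sigma\le s$ and $L>0$, then $\sup\mathbb ER\ge\Phi(\sigma)$.

*Proof.* The expected stock of a randomized algorithm defines a feasible deterministic online algorithm. By Jensen's inequality, its cost on every input is at most the expected cost of the randomized one. So we may assume that the algorithm is deterministic and build the input adaptively. If $\sigma=0$, the empty input proves (ii), so assume $\sigma>0$.

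**Setup.** Fix $\ell\in[0,\sigma)$, so that $\phi(\ell)>L$. Let $\phi^\varepsilon=\phi-(\varepsilon/c)M_c$. This is the threshold function of Section 3 for $g+\varepsilon$. Take $\varepsilon>0$ small enough that $\phi^\varepsilon(\ell)\ge L$.

Put $\psi=\max(\phi^\varepsilon,L)$ and $\Psi(y)=\int_0^y\psi$. The function $\psi$ is nonincreasing, with values in $[L,U]$. By uniform continuity, choose $\tau>0$ such that
$$c\big(\phi^\varepsilon(y)-\phi^\varepsilon(y+\tau)\big)\le\varepsilon/2\qquad(0\le y\le\ell).$$

**The adversary.** As long as the online stock $y$ is at most $\ell$, play the following round.

1. Make $k$ offers at the price $v=\psi(y)=\phi^\varepsilon(y)$. Let $y'\ge y$ be the resulting stock.
2. If $y'\le y+\tau$, issue $k$ demand slots and call the round *full*. Let $y''\ge y'-1$ be the resulting stock.

**Online cost.** Since $\psi$ is nonincreasing, the offers cost
$$v(y'-y)\ge\Psi(y')-\Psi(y).$$
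Since $\psi\le U$, the demand slots of a full round cost at least
$$U(y''-y'+1)\ge\Psi(y'')-\Psi(y'-1).$$
By (3) for $g+\varepsilon$ and the choice of $\tau$,
$$\Psi(y')-\Psi(y'-1)\ge\int_{y'-1}^{y'}\phi^\varepsilon=g(\phi^\varepsilon(y'))+\varepsilon\ge g(v)+\varepsilon/2.$$
So every round costs at least the change in $\Psi$ over that round, and a full round costs at least $g(v)+\varepsilon/2$ more.

**Offline cost.** In a full round, the offline player buys $1/k$ at each offer and serves the demand from stock. It does nothing in the other rounds. Each full round adds $1$ to $D$. Hence $c\,\mathrm{OPT}+rD$ is at most the sum of $g(v)$ over the full rounds.

**Conclusion.** At the end of any round, with online stock $y$ and $n$ full rounds so far,
$$R\ge\Psi(y)+n\varepsilon/2.\tag{6}$$

Suppose that the game never stops. A round that is not full raises the stock by more than $\tau$, so at most $\ell/\tau$ such rounds occur in a row. Thus $n\to\infty$. Since $\Psi$ is bounded on $[0,\ell]$, (6) gives $\sup R=\infty$.

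For (i), take $\ell=s$. The stock cannot exceed $s$, so the game never stops.

For (ii), it remains to consider a game that stops with $y>\ell$. Since $\psi>0$, (6) gives $R\ge\Psi(\ell)=\int_0^\ell\phi^\varepsilon$. Let $\varepsilon\to0$ and then $\ell\uparrow\sigma$. ∎

## 6. Proofs of the stated results

**Proof of Theorem 1.** Since $N(s)\ge1$, the function $c\mapsto\mathbb E[c^{-N(s)}]$ decreases continuously and strictly from $1$ to $0$ on $[1,\infty)$. So $c^*$ exists and is unique, and (1) follows from (2).

Take $g(p)=cp$ with $c>1$. By (2), $\phi=\phi_c$. Thus $\sigma\le s$ if and only if $c\ge c^*$. Since $\phi_c>0$, we have $\max_{[0,\sigma]}\Phi=\Phi(\sigma)$. Now apply Propositions 4 and 7 and rescale by $B$. ∎

**Proof of Corollary 2.** Write $c=c^*$.

(a) For $s=1$, equation (1) reads $(1-1/c)e^{1/c}=1-1/\theta$. With $\omega=1/c-1\in(-1,0)$, this is $\omega e^\omega=-(\theta-1)/(e\theta)$. Hence $c=\alpha$. Also $\sigma=1$, and (3) gives $\Phi(1)=\alpha\phi(1)=\alpha L$.

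(b) We have $N(s)\ge m$ almost surely. By symmetry of the uniform distribution,
$$\pi:=\Pr[N(s)=m]=\Pr[S_m<m-s]=\frac{(m-s)^m}{m!}\in(0,1).$$
Hence
$$\pi c^{-m}<1/\theta\le\pi c^{-m}+(1-\pi)c^{-m-1}<c^{-m}.$$
This gives both inequalities. As $\theta\to\infty$ we get $c\to\infty$, and so $c^m/\theta\to\pi$.

(c) The function $H(x)=\mathbb Ee^{xS_1}$ is increasing. Choose $x>0$ with $H(x)=c$. Then $e^{xS_n}c^{-n}$ is a martingale, bounded by $e^{x(s+1)}$ up to time $N=N(s)$. Optional stopping gives $\mathbb E[e^{xS_N}c^{-N}]=1$. Since $s<S_N\le s+1$, it follows that $e^{xs}\le\theta\le e^{x(s+1)}$. This gives both bounds. The expansion follows from $H(x)=1+x/2+O(x^2)$. ∎

**Proof of Theorem 3.** (a) Let $b_t$ denote the *free space* in the store, so that $z_t=x_t-w_t$. Put
$$f_t(z)=-\Gamma_t(w_t+z)\le0,\qquad L=-p_{\max},\qquad U=-p_{\min},\qquad g(p)=p/\beta.$$
Then (A) holds, $g(p)>p$ on $[L,U]$, and $(c-1)f_t\ge0$ for $c=1/\beta$. An offer at $v$ is a slot with selling price $-v$ and no supply. A demand slot has price $p_{\min}$ and supply $1/k$.

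By (2), $\phi(s)=-p_{\min}\mathbb E[\beta^{N(s)}]$. So $\sigma\le s$ if and only if $\mathbb E[\beta^{N(s)}]\ge\theta$. Propositions 4 and 7 prove the claim when $b_0=0$, that is, for initially full stores.

Other initial stocks change only the constants. In Proposition 4, start every lane at the online value of $b_0$. The levels then stay in $[0,s]$, and the boundary terms $\mathcal V_0$, $\mathcal V_T$ and $Q_0(b_0)$ are bounded. In Proposition 7(i), the initial value of $\Psi$ and the offline cost of the first full round change by bounded amounts.

(b) Take $g(p)=p+r$. Then $\phi(s)=p_{\max}-r\,\mathbb EN(s)$. We have $D\le\sum_td_t$, with equality on the adversary's inputs. Apply Propositions 4 and 7. ∎

## 7. A correction concerning rate limits

The second theorem of [1] asserts that its algorithm BatManRate is $\alpha$-competitive under rate limits. This fails for the algorithm as stated in the January 2019 version.

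**Proposition 8.** For every $\theta\ge16$ there are rate limits under which the competitive ratio of BatManRate is at least $\frac12\sqrt{\alpha\theta}$. This exceeds $\alpha$ and is of order $\theta^{3/4}$.

*Proof.* Let $B=p_{\min}=1$ and $\varepsilon=\sqrt{\alpha/\theta}$. Corollary 2(b) gives $\sqrt{\theta/2}<\alpha<\sqrt\theta$, so $\varepsilon<1/2$. Take $\rho_+=1-\varepsilon$ and $\rho_-=1$.

The inverse reservation function of [1] equals $\phi_\alpha$ on $[0,1]$. Put $\xi=\phi_\alpha(1-\varepsilon)$. By (3),
$$\alpha\xi=\varepsilon\theta+\Phi(1-\varepsilon)\le\varepsilon\theta+\alpha.$$

Repeat the three slots $(p,d)=(1,0),(\xi,0),(\theta,1)$. In the first, BatManRate hits its charge limit, buys $1-\varepsilon$ and sets its reservation price to $\xi$. In the second it buys nothing. In the third it buys $\varepsilon$, empties the store and resets. Each repetition costs it at least $\varepsilon\theta=\sqrt{\alpha\theta}$.

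The offline player buys $1-\varepsilon$ in the first slot and $\varepsilon\le\rho_+$ in the second. It pays
$$1-\varepsilon+\varepsilon\xi\le1+\varepsilon^2\theta/\alpha=2.$$
Repetition removes the effect of any additive constant. So the ratio is at least $\frac12\sqrt{\alpha\theta}=\alpha/(2\varepsilon)>\alpha$. ∎

The value $\alpha$ is nevertheless the optimal ratio under rate limits, and the algorithm of Section 4 attains it.

## References

1. L. Yang, M. H. Hajiesmaili, R. Sitaraman, E. Mallada, W. S. Wong, A. Wierman. *Online inventory management with application to energy procurement in data centers.* arXiv:1901.04372, January 2019.
2. M. Englert, H. Röglin, J. Spönemann, B. Vöcking. *Economical caching.* STACS 2009, LIPIcs 3, 385–396.
3. R. El-Yaniv, A. Fiat, R. M. Karp, G. Turpin. *Optimal search and one-way trading online algorithms.* Algorithmica 30, 2001.
4. J. Lorenz, K. Panagiotou, A. Steger. *Optimal algorithms for k-search with application in option pricing.* Algorithmica 55, 2009.
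5. C.-K. Chau, G. Zhang, M. Chen. *Cost minimizing online algorithms for energy storage management with worst-case guarantee.* arXiv:1511.07559.
6. R. Lee, B. Sun, M. Hajiesmaili, J. C. S. Lui. *Online search with predictions: Pareto-optimal algorithm and its applications in energy markets.* arXiv:2211.06567.
7. A. Lechowicz, N. Christianson, M. Hajiesmaili, A. Wierman, P. Shenoy. *Online smoothed demand management.* arXiv:2511.18554.
8. L. Yang, M. H. Hajiesmaili, H. Yi, M. Chen. *Online offering strategies for storage-assisted renewable power producer in hour-ahead market.* arXiv:1612.00179.
9. A. Muharremoglu, J. N. Tsitsiklis. *A single-unit decomposition approach to multiechelon inventory systems.* Operations Research 56, 2008.
10. N. Christianson, B. Sun, S. Low, A. Wierman. *Risk-sensitive online algorithms.* arXiv:2405.09859.
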